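\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Px}{P^{\xi}}
\newcommand{\Ex}{E^{\xi}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of one-point localization for\\[1mm]
branching random walk in Pareto environment}\\[6mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}\noindent
Particles perform random walks on $\Z^d$ and split at rates given by an i.i.d.\ Pareto
potential. Ortgiese and Roberts proved that at a large time, with high probability, one site
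holds almost all of them. We give a short, self-contained proof, which also works for almost
every fixed environment. Fisher's fundamental theorem of natural selection, combined with the
holding time of the first particle, shows that the potential has small variance across the
population. This variance is too small to allow two high peaks to share the mass.
\end{abstract}

\section{Introduction and main result}

\subsection{Introduction}

Let $\xi=\{\xi(z):z\in\Z^d\}$ be a random potential, and place one particle at the origin.
A particle at $z$ jumps to each neighbouring site at rate $1$ and splits in two at rate
$\xi(z)$, independently of all other particles. This model goes back to G\"artner and
Molchanov~\cite{GM90}; see~\cite{K20} for a survey.

For fixed $\xi$, the expected numbers of particles solve $\partial_tu=\Delta u+\xi u$, the
\emph{parabolic Anderson model} (PAM). For a Pareto potential, K\"onig, Lacoin, M\"orters and
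Sidorova~\cite{KLMS09} showed that $u$ concentrates on one site with high probability, and on
two sites almost surely.

The actual numbers of particles are far from their expectations. Ortgiese and
Roberts~\cite{OR16} described them on a logarithmic scale by means of their \emph{lilypad
model}, and deduced that most particles lie in a ball that is small after rescaling.
In~\cite{OR17} they reduced this ball to a single site. That proof, the only one we know of,
builds on~\cite{OR16}. It conditions on the times at which particles first arrive at a peak,
groups the arrivals into short time intervals, and controls their descendants by first and
second moment estimates.

In this article we prove the theorem of~\cite{OR17} from scratch. We need neither the lilypad
model nor any information on arrival times, because we show that some site dominates without
first working out which one.

\subsection{Main result}

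Under $\Prob$, let the $\xi(z)$ be independent, with
\[\Prob(\xi(z)>x)=x^{-\alpha}\quad\text{for }x\ge1,\qquad\text{where }\alpha>d.\]
Write $\Px$ for the law of the particle system given $\xi$, and $\P$ for the joint law of the
potential and the particles. Let $N(z,t)$ be the number of particles at $z$ at time $t$, and
let $N(t)=\sum_zN(z,t)$.

\begin{thm}\label{main}
Let $w_t$ be the site that maximizes $N(\cdot,t)$, with ties broken lexicographically. Then
for $\Prob$-almost every $\xi$,
\[\frac{N(w_t,t)}{N(t)}\to1\]
in probability under $\Px$ as $t\to\infty$. In particular, the convergence holds in
probability under $\P$.
\end{thm}

The last sentence gives \cite[Theorem 1.1]{OR17}. The proof in~\cite{OR17} also identifies the
dominant site as the maximizer of the lilypad model. We recover this as
Corollary~\ref{lily}, and only there do we rely on~\cite{OR16}.

\begin{remark}\emph{Comparison with the PAM}.
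The statement for fixed $\xi$ is false for the PAM. Its solution is continuous in time, so it
must divide its mass whenever the dominant site changes; see~\cite{KLMS09}. In the branching
system the times of these changes remain random given $\xi$, and a deterministic time is
unlikely to catch one in progress. We make no claim about $\Px$-almost sure behaviour.
\end{remark}

\subsection{The generator and Dynkin's formula}

Let $\Lambda\subset\Z^d$ be a finite set containing $0$, and put $M=\max_\Lambda\xi$. The
\emph{system confined to $\Lambda$} is obtained by suppressing all jumps out of $\Lambda$. We
couple it with the original system so that the two agree until a particle first leaves
$\Lambda$. Its state $n_t$ is a configuration $n:\Lambda\to\{0,1,2,\dots\}$, we have
$n_0=\delta_0$, and its generator is
\begin{align*}
\cL f(n)={}&\sum_{z\in\Lambda}n(z)\xi(z)\big[f(n+\delta_z)-f(n)\big]\\
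&+\sum_{y,z\in\Lambda:\,y\sim z}n(z)\big[f(n-\delta_z+\delta_y)-f(n)\big].
\end{align*}
Write $n(S)=\sum_{z\in S}n(z)$. The total size $n_t(\Lambda)$ is dominated by a Yule process of
rate $M$, which has all moments. The following standard form of Dynkin's formula therefore
applies.

\begin{lem}[Dynkin's formula]\label{dynkin}
If $f(n)/n(\Lambda)$ is bounded, then $f(n_t)-\int_0^t\cL f(n_s)\,ds$ is a $\Px$-martingale.
If in addition $\cL f\le\lambda f$ for a constant $\lambda$, then $e^{-\lambda t}f(n_t)$ is a
supermartingale.
\end{lem}

\subsection{Outline of the proof and plan of the paper}

Think of $\xi(z)$ as the fitness of a particle at $z$. Fisher's fundamental
theorem~\cite{F30} says that selection increases the mean fitness of a population at a rate
equal to the variance of the fitness; see~\cite{YEC10} for its use in a stochastic population
model. However, the \emph{expected} mean fitness cannot increase at a rate of larger order
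than $M$. Indeed, the first particle waits an exponential time before doing anything, so a
small time shift hardly changes the law of the system. Hence the variance is $O(M)$ at every
fixed time. We prove this in Section~\ref{sec:var}.

In a large ball, the highest values of a Pareto potential are separated by gaps far larger
than $\sqrt M$. So if the high sites together hold a quarter of the particles, then one of them
must hold nearly all. In Section~\ref{sec:low} we show that the sites of potential at most $L$
can outnumber the others by no more than about $e^{2Lt}$ particles. The high sites therefore
have their quarter as soon as $N(t)$ is much larger than this. A rough lower bound on $N(t)$
is enough, and we give one in Section~\ref{sec:apply}, where the proof of Theorem~\ref{main}
is completed. Section~\ref{sec:lily} is a supplement on the lilypad model.

Using the gaps between peaks is an idea taken from~\cite{KLMS09,OR17}, and \cite{OR17} also
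dismisses low sites by comparison with the total mass. Our lower bound on $N(t)$ is a crude
version of the mechanism in~\cite{OR16}, where a large population sends a particle to a
distant, better site.

\subsection{Some definitions}

For a configuration $n$ on $\Lambda$, let $p(z)=n(z)/n(\Lambda)$ be the proportion of
particles at $z$. The mean and variance of the potential across the population are
\[\mu(n)=\sum_zp(z)\xi(z)\]
and
\[\sigma^2(n)=\sum_zp(z)\xi(z)\big(\xi(z)-\mu(n)\big)
=\frac12\sum_{y,z}p(y)p(z)\big(\xi(y)-\xi(z)\big)^2.\]
Distances are measured in the $\ell^1$-norm $|\cdot|$, and $\Lambda_R=\{z\in\Z^d:|z|\le R\}$.
We set
\[\gamma=\frac d\alpha\in(0,1)\quad\text{and}\quad\kappa=\frac1{1-\gamma},
\qquad\text{so that }\kappa=1+\gamma\kappa.\]
The positive constants $c$ and $C$ may change from line to line.

\section{The variance of the potential is not too big}\label{sec:var}

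In this section and the next, $\xi\ge1$ is an arbitrary fixed potential and the system is
confined to a finite set $\Lambda$. The following bound is the heart of the proof.

\begin{prop}\label{var}
For every $t\ge0$, we have $\Ex[\sigma^2(n_t)]\le2(\xi(0)+4d)M$.
\end{prop}

We use a familiar continuity property of Markov chains; compare \cite[Section~3.6]{N97}.

\begin{lem}\label{lip}
If $f$ takes values in an interval of length $K$, then $t\mapsto\Ex[f(n_t)]$ is Lipschitz with
constant $(\xi(0)+2d)K$.
\end{lem}

\begin{proof}
With probability at least $1-(\xi(0)+2d)s$, the first particle neither jumps nor splits during
$[0,s]$. Conditionally on this event, $n_{t+s}$ has the law of $n_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{var}]
Let $k=n(\Lambda)\ge1$. A birth at $z$ occurs at rate $kp(z)\xi(z)$ and changes $\mu$ by
$(\xi(z)-\mu)/(k+1)$. Births therefore contribute exactly $\frac k{k+1}\sigma^2$ to $\cL\mu$.
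Jumps occur at total rate at most $2dk$, and each changes $\mu$ by at most $M/k$. Thus
$\cL\mu$ is bounded, and
\[\cL\mu\ge\tfrac12\sigma^2-2dM.\]
By Lemma~\ref{lip}, $\Ex[\cL\mu(n_t)]$ is continuous in $t$, so by Dynkin's formula it is the
derivative of $\Ex[\mu(n_t)]$. Since $0\le\mu\le M$, a second use of Lemma~\ref{lip} gives
\[\tfrac12\Ex[\sigma^2(n_t)]-2dM\le\frac{\mathrm d}{\mathrm dt}\Ex[\mu(n_t)]
\le(\xi(0)+2d)M.\qedhere\]
\end{proof}

\section{Low sites cannot build up a large majority}\label{sec:low}

Our second estimate concerns the excess $D(n)=n(\Lambda\setminus H)-n(H)$ of the population
outside a set $H\subset\Lambda$ of high sites over the population inside it.

\begin{prop}\label{low}
Let $L\ge1$. Suppose that $\xi\le L$ on $\Lambda\setminus H$ and $\xi\ge L+13d$ on $H$. Then
for every $t\ge0$,
\[\Ex[D(n_t)_+]\le3Le^{2Lt}.\]
\end{prop}

\begin{proof}
Put $\rho=1+1/L\in(1,2]$. We replace $D_+$ by the smoother function $V=\log(1+\rho^D)$. Since
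$\log\rho\ge1/(2L)$, we have $D_+\le2LV$.

Write $A=n(H)$ and $B=n(\Lambda\setminus H)$. Births raise $D$ by $1$ at rate at most $LB$ and
lower it by $1$ at rate at least $(L+13d)A$. Jumps out of $H$ raise $D$ by $2$ at rate at most
$2dA$, and no other jump raises it. Hence
\[\cL(\rho^D)\le\rho^D(\rho-1)\Big(LB-\frac{L+13d}{\rho}A+2d(\rho+1)A\Big).\]
Now $2d(\rho+1)\le6d$ and $\rho(L+6d)=L+1+6d\rho\le L+13d$. So the last bracket is at most
$LB-LA=LD$, and $\cL(\rho^D)\le D\rho^D$. By concavity of the logarithm,
\[\cL V\le\frac{\cL(\rho^D)}{1+\rho^D}\le D_+\le2LV.\]
As $V(n_0)\le\log3$, Lemma~\ref{dynkin} gives
$\Ex[D(n_t)_+]\le2L\,\Ex[V(n_t)]\le2Le^{2Lt}\log3$, and $2\log3<3$.
\end{proof}

\section{Applying the bounds in the Pareto environment}\label{sec:apply}

To use the two propositions we need three rough estimates: on the potential, on the distance
that particles travel, and on their total number.

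\begin{lem}\label{env}
Let $0<\eta<\gamma/(6\alpha+3)$. Then $\Prob$-almost surely, for all large $R$:
\begin{enumerate}[(i)]
\item $\xi\le R^{\gamma+\eta}$ on $\Lambda_R$;
\item every $x\in\Z^d$ with $|x|\le R^{1/\eta}$ is within distance $R$ of a site $y$ with
$\xi(y)\ge R^{\gamma-\eta}$;
\item if $y,z\in\Lambda_R$ are distinct and $\xi(y)>R^{\gamma-\eta}$, then
$|\xi(y)-\xi(z)|\ge R^{2\gamma/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
For large $r$, we use a union bound for the probability that each statement fails for some
$R\in[r,2r]$. For (i) the bound is $Cr^dr^{-\alpha(\gamma+\eta)}=Cr^{-\alpha\eta}$. For (ii)
it is
\[Cr^{d/\eta}\big(1-(2r)^{-\alpha(\gamma-\eta)}\big)^{cr^d}
\le Cr^{d/\eta}\exp(-cr^{\alpha\eta}).\]
For (iii), condition on the value of $\xi(y)>r^{\gamma-\eta}$. Failure requires $\xi(z)$ to lie
in an interval of length $2(2r)^{2\gamma/3}$ centred at $\xi(y)$. Since
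$\gamma-\eta>2\gamma/3$, the Pareto density on this interval is at most
$Cr^{-(\alpha+1)(\gamma-\eta)}$. The bound is thus
\[Cr^{2d}\,r^{-\alpha(\gamma-\eta)}\,r^{2\gamma/3}\,r^{-(\alpha+1)(\gamma-\eta)}
=Cr^{(2\alpha+1)\eta-\gamma/3}.\]
All three bounds are summable along $r=2^k$, so the Borel--Cantelli lemma applies.
\end{proof}

For the rest of this section, $\eta$ denotes a rational number in $(0,\gamma/(6\alpha+3))$,
and we fix a potential for which the conclusion of Lemma~\ref{env} holds for every such
$\eta$. ``With high probability'' means with $\Px$-probability tending to $1$ as $t\to\infty$.

\begin{lem}\label{range}
If $b>\kappa$, then with high probability no particle leaves $\Lambda_{t^b}$ by time $t$.
\end{lem}

\begin{proof}
Confine the system to $\Lambda_R$ and let $f(n)=\sum_zn(z)e^{|z|}$. Then $f(n_0)=1$ and
$\cL f\le(M+4d)f$. No particle of the original system can leave $\Lambda_R$ before $f(n_s)$ has
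reached $e^{R-1}$. By Lemma~\ref{dynkin}, the maximal inequality for non-negative
supermartingales and Lemma~\ref{env}(i), for large $R$ this happens by time $t$ with
probability at most
\[\exp\big((R^{\gamma+\eta}+4d)t-R+1\big).\]
Take $R=t^b$, with $\eta$ so small that $1+b(\gamma+\eta)<b$.
\end{proof}

Letting $R\to\infty$ with $t$ fixed in the same bound shows that $N(t)$ is almost surely
finite, so $w_t$ is well defined.

\begin{lem}\label{growth}
If $0<b<\kappa$, then with high probability $N(t)\ge\exp(t^b)$.
\end{lem}

\begin{proof}
Call $b>0$ \emph{good} if $N(t)\ge\exp(t^b)$ with high probability. Since $\xi\ge1$, the
population dominates a Yule process of rate $1$, whose size at time $t$ is geometric with mean
$e^t$. So every $b<1$ is good. We claim that if $b$ is good, then so is every
$b'<1+\gamma b$. This suffices, since the iterates of $b\mapsto1+\gamma b$ converge to
$\kappa$.

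Choose $a\in(0,b)$ and then $\eta$ so that $b'<1+a(\gamma-\eta)$ and $a/\eta>\kappa$. Put
$r=t^a$. With high probability there are at least $\exp(t^b)$ particles at time $t$, and by
Lemmas~\ref{range} and~\ref{env}(ii) each is within distance $r$ of a site $y$ with
$\xi(y)\ge r^{\gamma-\eta}\ge4d$. Condition on such a configuration.

Take one of these particles, and follow one child at each split. With probability at least
$e^{-2d}/\lfloor r\rfloor!\ge e^{-2d}r^{-r}$, its jumps during $[t,t+1]$ trace a given shortest
path to its site $y$. From then on, its descendants that never leave $y$ form a linear
birth--death process $(Z_s)_{s\ge0}$ with birth rate $\xi(y)$ and death rate $2d$. The
classical moment formulas for this process give
\[\Ex[Z_s]=e^{(\xi(y)-2d)s}\ge e^{\xi(y)s/2},\qquad
\frac{\Ex[Z_s^2]}{\Ex[Z_s]^2}\le\frac{2\xi(y)}{\xi(y)-2d}\le4.\]
By the Paley--Zygmund inequality, $Z_s\ge\frac12\Ex[Z_s]$ with probability at least $1/16$
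(this step also appears as \cite[Lemma~2.2]{OR16}). We take $s=t-1$.

Different particles make these attempts independently, and
$\exp(t^b)\,r^{-r}\to\infty$ because $a<b$. So with high probability at least one attempt
succeeds, and then
\[N(2t)\ge\tfrac12\exp\big(\tfrac12(t-1)t^{a(\gamma-\eta)}\big)\ge\exp\big((2t)^{b'}\big)\]
for large $t$. Thus $b'$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\eta$. Since $1+\kappa\gamma=\kappa$, we can choose $b>\kappa$ with
\begin{equation}\label{choice}
1+b(\gamma-\eta)<\kappa.
\end{equation}
Let $t$ be large, put $R=t^b$, and confine the system to $\Lambda=\Lambda_R$. By
Lemma~\ref{range}, $n_t=N(\cdot,t)$ with high probability.

For a level $\ell=\ell(t)\ge R^{\gamma-\eta}$, let $H=\{y\in\Lambda:\xi(y)>\ell\}$. For large
$t$ we have $0\notin H$, so $L=\max_{\Lambda\setminus H}\xi$ lies in $[1,\ell]$. By
Lemma~\ref{env}(iii), $\xi\ge L+13d$ on $H$. Proposition~\ref{low} and Markov's inequality
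give
\begin{equation}\label{quarter}
\begin{aligned}
\Px\big(n_t(\Lambda)\ge e^{3\ell t},\ n_t(H)<\tfrac14n_t(\Lambda)\big)
&\le\Px\big(D(n_t)\ge\tfrac12e^{3\ell t}\big)\\
&\le6\ell e^{-\ell t}\to0.
\end{aligned}
\end{equation}
Take $\ell=R^{\gamma-\eta}$. By \eqref{choice} and Lemma~\ref{growth},
$n_t(\Lambda)\ge e^{3\ell t}$ with high probability. So with high probability $H$ holds at
least a quarter of the particles. On that event, by Lemma~\ref{env}(iii) again,
\[\sigma^2(n_t)\ge\frac12R^{4\gamma/3}\sum_{y\in H}p(y)\big(1-p(y)\big)
\ge\frac18R^{4\gamma/3}\Big(1-\max_zp(z)\Big).\]
On the other hand, $\Ex[\sigma^2(n_t)]\le2(\xi(0)+4d)R^{\gamma+\eta}$ by
Proposition~\ref{var} and Lemma~\ref{env}(i). For every $\eps>0$, Markov's inequality now
yields
\[\Px\Big(\frac{N(w_t,t)}{N(t)}\le1-\eps\Big)
\le o(1)+\frac{16(\xi(0)+4d)}{\eps}\,R^{\eta-\gamma/3},\]
which tends to $0$ because $\eta<\gamma/3$. The statement under $\P$ follows by dominated
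convergence.
\end{proof}

\section{The site $w_t$ is the lilypad maximizer}\label{sec:lily}

The proof of Theorem~\ref{main} is complete. We close by checking that $w_t$ is the site found
in~\cite{OR17}, which depends on the potential alone.

Let $q=\kappa-1$, $a_t=(t/\log t)^q$ and $r_t=(t/\log t)^{q+1}$, so that $r_t^d=a_t^\alpha$.
With all points ranging over $r_t^{-1}\Z^d$, put $\xi_t(z)=\xi(r_tz)/a_t$ and
\begin{align*}
h_t(z)&=\inf\Big\{\sum_{j=1}^kq\frac{|y_j-y_{j-1}|}{\xi_t(y_{j-1})}:
k\ge0,\ y_0=0,\ y_k=z\Big\},\\
m_t(z)&=\sup_y\big\{\xi_t(y)(1-h_t(y))_+-q|z-y|\big\}.
\end{align*}
This is the lilypad model at rescaled time $1$. Let $v_t$ be a maximizer of $m_t$, and let
$\eps_t=\frac3q\log^{-1/4}t$. Theorems~1.1 and~1.3 of~\cite{OR16} give, in $\P$-probability,
\begin{equation}\label{or}
\sup_z\Big|\frac{\log_+N(r_tz,t)}{ta_t}-m_t(z)\Big|\to0
\quad\text{and}\quad
\sum_{|z-v_t|<\eps_t}\frac{N(r_tz,t)}{N(t)}\to1.
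\end{equation}

\begin{cor}\label{lily}
As $t\to\infty$, $\P(w_t=r_tv_t)\to1$.
\end{cor}

\begin{proof}
Fix $\eps>0$. Arguing as in~\cite{OR16,OR18}, we first find $\delta,K>0$ such that for all
large $t$, with probability at least $1-\eps$,
\begin{equation}\label{tight}
|v_t|\le K\quad\text{and}\quad\xi_t(v_t)\ge m_t(v_t)\ge4\delta.
\end{equation}
Take $\beta\in(\gamma,1)$. For any $s>0$, the probability that $\xi_t(z)<s^\beta$ for all
$|z|\le s$ is at most $\exp(-cs^{d-\alpha\beta})$. So if $j$ is a large constant, then with
probability at least $1-\eps/2$ there are points $z_k$, $k\ge j$, with $|z_k|\le2^{-k}$ and
$\xi_t(z_k)\ge2^{-k\beta}$. Necessarily $z_k=0$ for large $k$. Hence, for $j$ large enough,
\[h_t(z_j)\le3q\sum_{k>j}2^{-k(1-\beta)}\le\tfrac12
\quad\text{and}\quad m_t(z_j)\ge2^{-j\beta-1}=:4\delta.\]
Also, for large $K$, with probability at least $1-CK^{d-\alpha}\ge1-\eps/2$ we have
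$\xi_t(z)\le qK$ for all $|z|\le K$. Every chain from $0$ then costs at least $1$ up to its
first exit from this ball, so $h_t\ge1$ outside the ball. A maximizer of $m_t$ satisfies
$m_t(v_t)=\xi_t(v_t)(1-h_t(v_t))_+$, and \eqref{tight} follows.

We now work on the event \eqref{tight}, and discard events whose $\P$-probability tends
to~$0$. The first limit in \eqref{or} gives $N(t)\ge e^{3\delta a_tt}$. By \eqref{choice} we
may take $\ell=\delta a_t$ in \eqref{quarter}, so the sites with $\xi>\delta a_t$ hold at least
a quarter of the particles. By Theorem~\ref{main}, $w_t$ holds more than three quarters. Thus
$\xi(w_t)>\delta a_t$, and the second limit in \eqref{or} gives $|w_t-r_tv_t|<\eps_tr_t$.

If $w_t\ne r_tv_t$, we have therefore found two distinct sites of potential greater than
$\delta a_t$ within distance $\eps_tr_t$ of each other, one of them in $\Lambda_{Kr_t}$. The
probability that such a pair exists is at most
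\[C(Kr_t)^d(\eps_tr_t)^d(\delta a_t)^{-2\alpha}=CK^d\delta^{-2\alpha}\eps_t^d\to0.\]
Hence $\limsup_{t\to\infty}\P(w_t\ne r_tv_t)\le\eps$, and $\eps$ was arbitrary.
\end{proof}

\end{document}
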